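\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\, \mathrm{d}}
\newcommand{\weakto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Limit solutions of the Chern-Simons equation: a short proof]
{A short proof of the Ponce-Presoto theorem on the Chern-Simons equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Dirichlet problem for the scalar Chern-Simons equation
\[
-\Delta u + \e^u(\e^u-1) = \mu
\]
in a bounded planar domain.
Ponce and Presoto proved that if nonnegative data converge weakly to a measure \(\mu\), then the solutions converge to the solution whose datum is \(\mu\) with its atoms truncated at \(2\pi\).
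We give a short proof based on linear theory, an integration by parts and Jensen's inequality.
No auxiliary nonlinear problem is solved, and neither capacities nor the inverse maximum principle are used.
The same estimate yields their two theorems on the Chern-Simons system.
\end{abstract}

\keywords{exponential nonlinearity, Chern-Simons equation, Chern-Simons system, measure data, reduced limit}
\subjclass[2020]{Primary 35R06; Secondary 35J25, 35J57}

\maketitle

\section{Introduction and main results}

Let \(\Omega \subset \R^2\) be a smooth bounded domain and let \(\cM(\Omega)\) be the space of finite Borel measures in \(\Omega\), with the total variation norm.
This note is about the dependence on \(\mu \in \cM(\Omega)\) of the solution of
\begin{equation}
\label{eqScalar}
\left\{
\begin{alignedat}{2}
-\Delta u + \e^u(\e^u - 1) & = \mu && \quad \text{in } \Omega,\\
u & = 0 && \quad \text{on } \partial\Omega.
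\end{alignedat}
\right.
\end{equation}
Solutions are required to lie in \(W_0^{1,1}(\Omega)\), to have an integrable nonlinear term, and to verify the equation as distributions.

Integrable data are covered by the theory of Brezis and Strauss~\cite{BS}.
For measures, V\'azquez~\cite{V} found that the problem is solvable exactly when no atom of \(\mu\) has mass greater than \(2\pi\).
One is thus led to ask what becomes of the solutions when solvable data approach a measure with a heavier atom.

Brezis, Marcus and Ponce~\cite[Theorem~4.11]{BMP} answered this question for approximation by convolution, and Klimsiak~\cite{K} extended their result to a wider class of nonlinearities.
For arbitrary nonnegative approximations the answer is the following theorem of Ponce and Presoto~\cite[Theorem~1.1]{PP}.
Nonnegativity cannot be dropped~\cite{Pr}.

\begin{theorem}
\label{thmScalar}
For each \(n \in \N\), let \(\mu_n \in \cM(\Omega)\) be a nonnegative measure with no atom of mass greater than \(2\pi\), and let \(u_n\) solve \eqref{eqScalar} with datum \(\mu_n\).
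Assume that \(\mu_n \weakto \mu\), and denote by \(\mu^\#\) the largest measure below \(\mu\) with no atom of mass greater than \(2\pi\).
Then \eqref{eqScalar} has a unique solution \(u\) with datum \(\mu^\#\), and \(u_n \to u\) in \(L^1(\Omega)\).
\end{theorem}

Here \(\mu_n \weakto \mu\) stands for weak convergence: \(\int_\Omega \zeta \dif\mu_n \to \int_\Omega \zeta \dif\mu\) for all \(\zeta \in C(\overline\Omega)\) vanishing on \(\partial\Omega\).
The measure \(\mu^\#\) is given by
\begin{equation}
\label{eqSharp}
\mu - \mu^\# = \sum_{a \in \Omega} \big(\mu(\{a\}) - 2\pi\big)^+ \delta_a,
\end{equation}
where only finitely many terms are nonzero.

The difficulty is to bound from above the mass \(\tau\) lost in the limit.
The proof in \cite{PP}, the only one we know of, does this in two stages.
First, the Brezis-Merle inequality~\cite{BM} shows that \(\tau\) vanishes away from the atoms of mass at least \(2\pi\).
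Then, in a disc around each such atom, one solves a new sequence of nonlinear problems with data \(\alpha\mu_n\), compares their solutions with \(u_n\), and applies the first stage to them.
The inverse maximum principle of Dupaigne and Ponce~\cite{DP} turns the resulting inequality between the limits into an inequality between atoms.

We replace both stages by the single estimate
\begin{equation}
\label{eqKey}
\tau\big(B_r(a)\big) \le \Big( \mu\big(\overline{B_{2r}(a)}\big) - 2\pi \Big)^+.
\end{equation}
To get it, we rescale \(\mu_n\) inside \(B_{2r}(a)\) so that its mass there is some \(m < 2\pi\), and we take the solution \(V_n\) of the \emph{linear} problem with this datum.
The inequality \(u_n \le V_n\) may well fail, but we do not need it.
On the set where it holds, the nonlinear term cannot concentrate.
On the set where it fails, the integral of the nonlinear term is at most the mass that has been removed.

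The ingredients are classical, and we prove them in the form we need.
Lemma~\ref{lemAbsorption} is the usual absorption estimate, which goes back to Kato~\cite{Kato} and Brezis and Strauss~\cite{BS}; see \cite[Appendix~4.B]{BMP}.
Lemma~\ref{lemAtom} is V\'azquez's necessary condition, and the derivation of \eqref{eqBM} is the argument of Brezis and Merle.
The defect measure \(\tau\) and the idea of scaling down the datum near an atom are taken from \cite{PP}.
Our contribution is the splitting of the domain according to the sign of \(u_n - V_n\), which leads to \eqref{eqKey}.
Related uses of the absorption estimate are recalled in Section~\ref{secRemarks}.

\medskip

The same estimate handles the Chern-Simons system
\begin{equation}
\label{eqSystem}
\left\{
\begin{alignedat}{2}
-\Delta u + \e^{v}(\e^{u} - 1) & = \mu && \quad \text{in } \Omega,\\
-\Delta v + \e^{u}(\e^{v} - 1) & = \nu && \quad \text{in } \Omega,\\
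u = v & = 0 && \quad \text{on } \partial\Omega,
\end{alignedat}
\right.
\end{equation}
whose solutions are understood in the same sense.
Lin, Ponce and Yang~\cite{LPY} showed that, for nonnegative data, it is solvable exactly when \(\mu + \nu\) has no atom of mass greater than \(4\pi\).
The next two statements are Theorems~1.2 and~1.3 of \cite{PP}.

\begin{theorem}
\label{thmSystem}
Let \((u_n, v_n)\) solve \eqref{eqSystem} with nonnegative data \(\mu_n, \nu_n \in \cM(\Omega)\).
Assume that \(\mu_n \weakto \mu\) and \(\nu_n \weakto \nu\), and that \(u_n \to u\) and \(v_n \to v\) in \(L^1(\Omega)\).
Then \((u, v)\) solves \eqref{eqSystem} with a datum \((\tilde\mu, \tilde\nu)\) such that
\begin{enumerate}[\((i)\)]
\item \(0 \le \tilde\mu \le \mu\) and \(0 \le \tilde\nu \le \nu\),
\item \(\tilde\mu + \tilde\nu\) is the largest measure below \(\mu + \nu\) with no atom of mass greater than \(4\pi\).
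\end{enumerate}
\end{theorem}

In two situations one can also tell how the loss at a point is shared between the components.

\begin{theorem}
\label{thmAtoms}
In the setting of Theorem~\ref{thmSystem}, let \(a \in \Omega\), \(\alpha = \mu(\{a\})\) and \(\beta = \nu(\{a\})\).
\begin{enumerate}[\((i)\)]
\item If \(\alpha\beta = 0\), then \(\tilde\mu(\{a\}) = \min\{\alpha, 4\pi\}\) and \(\tilde\nu(\{a\}) = \min\{\beta, 4\pi\}\).
\item If \(\alpha \le 4\pi\) and \(\beta \le 4\pi\), then
\[
\alpha - \tilde\mu(\{a\}) = \beta - \tilde\nu(\{a\}) = \tfrac12 (\alpha + \beta - 4\pi)^+.
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thmScalar}}

The only results on elliptic equations that we quote are linear; see \cite[Th\'eor\`eme~9.1]{S}, \cite[Theorem~1.2.2]{MV} and \cite[Propositions~5.1 and~6.3]{P}.
For every \(\sigma \in \cM(\Omega)\), the equation \(-\Delta w = \sigma\) has exactly one distributional solution in \(W_0^{1,1}(\Omega)\), namely the \emph{potential}
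\[
G\sigma(x) = \int_\Omega G(x, y) \dif\sigma(y),
\]
where \(G\) is the Green function.
It is smooth in \(\overline\Omega\) if \(\sigma\) is.
The map \(\sigma \mapsto G\sigma\) is bounded from \(\cM(\Omega)\) into \(W_0^{1,q}(\Omega)\) for \(1 \le q < 2\).
Since weakly convergent sequences of measures are bounded, Rellich's theorem gives
\begin{equation}
\label{eqCompact}
\sigma_n \weakto \sigma
\quad \Longrightarrow \quad
G\sigma_n \to G\sigma \quad \text{in } L^1(\Omega).
\end{equation}
Finally, with \(d = \diam\Omega\),
\begin{equation}
\label{eqGreen}
0 \le G(x, y) \le \frac{1}{2\pi} \log\frac{d}{|x - y|},
\end{equation}
and for fixed \(y\) the two sides of the last inequality differ by a bounded function of \(x\).

We begin with two standard lemmas.

\begin{lemma}
\label{lemAbsorption}
Let \(w\) be a potential, let \(f \in L^1(\Omega)\) and let \(\lambda \in \cM(\Omega)\) be nonnegative.
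If \(-\Delta w + f \le \lambda\), then
\[
\int_{\{w > 0\}} f \le \lambda(\Omega).
\]
\end{lemma}

\begin{proof}
Write \(w = G\sigma\).
Extend \(\sigma\), \(f\), \(\lambda\) by zero and mollify them to get smooth functions with \(\sigma_j + f_j \le \lambda_j\).
Then \(f_j \to f\) in \(L^1(\Omega)\) and, by \eqref{eqCompact}, a subsequence of \(w_j = G\sigma_j\) converges to \(w\) a.e.
Let \(H : \R \to [0, 1]\) be smooth and nondecreasing, with \(H(0) = 0\).
Since \(\int_\Omega H(w_j) \sigma_j = \int_\Omega H'(w_j) |\nabla w_j|^2 \ge 0\), we have
\[
\int_\Omega H(w_j) f_j \le \int_\Omega H(w_j) \lambda_j \le \lambda(\Omega).
\]
Let \(j \to \infty\), and then let \(H\) tend pointwise to \(\chi_{(0, \infty)}\).
\end{proof}

\begin{lemma}
\label{lemAtom}
Let \(w = G\sigma\), let \(a \in \Omega\), and let \(\overline w_r\) be the average of \(w\) on \(B_r(a)\).
Then
\[
\sigma(\{a\}) = \lim_{r \to 0} \frac{2\pi \, \overline w_r}{\log(1/r)}.
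\]
In particular, if \(\e^{2w} \in L^1(\Omega)\), then \(\sigma(\{a\}) \le 2\pi\).
\end{lemma}

\begin{proof}
Let \(K_r(y)\) be the average of \(2\pi G(\cdot, y)\) on \(B_r(a)\).
The right-hand side of \eqref{eqGreen} has its largest average on the disc centered at \(y\), so \(0 \le K_r \le \log(d/r) + 1/2\).
As \(r \to 0\), we have \(K_r(a) = \log(1/r) + O(1)\), while \(K_r(y) = O(1)\) for each \(y \ne a\).
Since \(2\pi \overline w_r = \int_\Omega K_r \dif\sigma\), the formula follows by dominated convergence.
If \(\e^{2w} \in L^1(\Omega)\), Jensen's inequality gives \(\e^{2\overline w_r} \le C/r^2\), that is, \(\overline w_r \le \log(1/r) + C'\).
\end{proof}

We now come to the main estimate.

\begin{proposition}
\label{propDefect}
Let \(\mu_n \weakto \mu\) with \(\mu_n \ge 0\).
Let \(w_n\) be potentials and \(f_n\) be integrable functions such that
\[
-\Delta w_n + f_n \le \mu_n
\quad \text{and} \quad
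0 \le f_n \le \e^{2w_n}.
\]
If \(f_n \to f\) a.e.\ and \(f_n \weakto f + \tau\), with \(f \in L^1(\Omega)\) and \(\tau \in \cM(\Omega)\), then
\[
0 \le \tau \le \mu - \mu^\#.
\]
\end{proposition}

\begin{proof}
By Fatou's lemma, \(\tau \ge 0\).
Let \(B = B_r(a)\) and \(D = B_{2r}(a)\), with \(\overline D \subset \Omega\).
Fix \(0 < m < 2\pi\) and \(1 < p < 2\pi/m\).
Write \(\mu_n\lfloor_D = \mu_n(D) P_n\), where \(P_n\) is a probability measure on \(D\), and set
\[
V_n = G\big( \mu_n\lfloor_{\Omega \setminus D} + m P_n \big).
\]
Then \(-\Delta(w_n - V_n) + f_n \le (\mu_n(D) - m)^+ P_n\).
Hence, by Lemma~\ref{lemAbsorption},
\begin{equation}
\label{eqAbove}
\int_{\{w_n > V_n\}} f_n \le \big(\mu_n(D) - m\big)^+.
\end{equation}

Let \(M = \sup_n \mu_n(\Omega)\).
For \(x \in B\), we have by \eqref{eqGreen}
\[
V_n(x) \le \frac{M}{2\pi} \log\frac{d}{r} + \frac{m}{2\pi} \int_D \log\frac{d}{|x - y|} \dif P_n(y),
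\]
and so, by Jensen's inequality,
\[
\e^{2pV_n(x)} \le \Big(\frac{d}{r}\Big)^{pM/\pi} \int_D \Big(\frac{d}{|x - y|}\Big)^{pm/\pi} \dif P_n(y).
\]
Since \(pm/\pi < 2\), integration in \(x\) gives a constant \(C\), independent of \(n\), such that
\begin{equation}
\label{eqBM}
\int_B \e^{2pV_n} \le C.
\end{equation}

Let \(k > 0\).
At points where \(f_n > k\) and \(w_n \le V_n\), we have \(f_n \le k^{1-p} f_n^p \le k^{1-p} \e^{2pV_n}\).
Thus, by \eqref{eqAbove} and \eqref{eqBM},
\[
\int_B f_n \le \int_B \min\{f_n, k\} + \big(\mu_n(D) - m\big)^+ + C k^{1-p}.
\]
We let \(n \to \infty\), using dominated convergence for \(\min\{f_n, k\}\).
Since \(B\) is open and \(\overline D\) is compact, weak convergence yields
\[
\int_B f + \tau(B) \le \int_B f + \big(\mu(\overline D) - m\big)^+ + C k^{1-p}.
\]
Letting \(k \to \infty\) and then \(m \to 2\pi\), we obtain \eqref{eqKey}.

By \eqref{eqKey}, \(\tau\) vanishes near every point outside the finite set \(\{a \in \Omega : \mu(\{a\}) \ge 2\pi\}\), and \(\tau(\{a\}) \le (\mu(\{a\}) - 2\pi)^+\) for every \(a\).
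In view of \eqref{eqSharp}, this means that \(\tau \le \mu - \mu^\#\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmScalar}]
The function \(g(t) = \e^t(\e^t - 1)\) has the sign of \(t\) and is strictly increasing on \([0, \infty)\).
Let \(z\) and \(\tilde z\) solve \eqref{eqScalar} with the same datum \(\lambda \ge 0\).
Lemma~\ref{lemAbsorption}, applied to \(-z\), \(z\) and \(z - \tilde z\), gives
\[
\int_{\{z < 0\}} |g(z)| \le 0,
\qquad
\int_{\{z > 0\}} g(z) \le \lambda(\Omega),
\qquad
\int_{\{z > \tilde z\}} \big(g(z) - g(\tilde z)\big) \le 0.
\]
Hence a solution with datum \(\lambda \ge 0\) is nonnegative, satisfies \(\|g(z)\|_{L^1(\Omega)} \le \lambda(\Omega)\), and is unique.

In particular, \((g(u_n))_{n \in \N}\) is bounded in \(L^1(\Omega)\).
From any subsequence we can therefore extract another one along which \(g(u_n) \weakto \gamma\) for some \(\gamma \in \cM(\Omega)\) and, by \eqref{eqCompact},
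\[
u_n \to u = G(\mu - \gamma) \quad \text{in \(L^1(\Omega)\) and a.e.}
\]
By Fatou's lemma \(g(u) \in L^1(\Omega)\), so \(u\) solves \eqref{eqScalar} with datum \(\mu - \tau\), where \(\tau = \gamma - g(u)\).

Proposition~\ref{propDefect}, with \(w_n = u_n\) and \(f_n = g(u_n)\), gives
\[
\mu^\# \le \mu - \tau \le \mu.
\]
Since \(\e^{2u} \le 2g(u) + 1\), Lemma~\ref{lemAtom} shows that \(\mu - \tau = -\Delta u + g(u)\) has no atom of mass greater than \(2\pi\).
By maximality, \(\mu - \tau = \mu^\#\).
Thus \(u\) is the unique solution with datum \(\mu^\# \ge 0\).
As this limit is the same for all subsequences, the whole sequence converges to it.
\end{proof}

\section{Proof of Theorem~\ref{thmSystem}}
\label{secSystem}

Set \(f_n = \e^{v_n}(\e^{u_n} - 1)\) and \(h_n = \e^{u_n}(\e^{v_n} - 1)\), and define \(f\) and \(h\) from \((u, v)\) in the same way.
Since \(f_n\) has the sign of \(u_n\) and \(h_n\) has the sign of \(v_n\), Lemma~\ref{lemAbsorption} shows as above that \(u_n, v_n \ge 0\) and that \(f_n\) and \(h_n\) are bounded in \(L^1(\Omega)\).
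Along a subsequence, \(u_n\) and \(v_n\) converge a.e.\ and
\[
f_n \weakto f + \tau_1,
\qquad
h_n \weakto h + \tau_2,
\]
where \(f, h \in L^1(\Omega)\) and \(\tau_1, \tau_2 \ge 0\) by Fatou's lemma.
By \eqref{eqCompact}, \((u, v)\) solves \eqref{eqSystem} with datum
\[
(\tilde\mu, \tilde\nu) = (\mu - \tau_1, \nu - \tau_2).
\]

Let \(w_n = (u_n + v_n)/2\) and \(\lambda = (\mu + \nu)/2\).
We have
\[
-\Delta w_n + \frac{f_n + h_n}{2} = \frac{\mu_n + \nu_n}{2}
\quad \text{and} \quad
0 \le \frac{f_n + h_n}{2} \le \e^{2w_n}.
\]
Hence, by Proposition~\ref{propDefect},
\[
\lambda^\# \le \frac{\tilde\mu + \tilde\nu}{2} \le \lambda.
\]
On the other hand, \(\e^{u + v}\) is integrable, because
\[
f + h + 1 - \e^{u + v} = (\e^u - 1)(\e^v - 1) \ge 0.
\]
By Lemma~\ref{lemAtom}, applied to \((u + v)/2\), the measure \((\tilde\mu + \tilde\nu)/2\) has no atom of mass greater than \(2\pi\).
It therefore equals \(\lambda^\#\), which is Assertion~\((ii)\).

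In particular, \(\tau_1\) is carried by a finite set, outside which \(\tilde\mu = \mu \ge 0\).
At each point \(a\) of this set, the formula of Lemma~\ref{lemAtom} gives \(\tilde\mu(\{a\}) \ge 0\), since \(u \ge 0\).
Thus \(0 \le \tilde\mu \le \mu\), and by symmetry \(0 \le \tilde\nu \le \nu\).
\qed

\section{Proof of Theorem~\ref{thmAtoms}}

We keep the notation of Section~\ref{secSystem}.
By Theorem~\ref{thmSystem},
\begin{equation}
\label{eqSum}
\tau_1(\{a\}) + \tau_2(\{a\}) = (\alpha + \beta - 4\pi)^+,
\end{equation}
with \(0 \le \tau_1(\{a\}) \le \alpha\) and \(0 \le \tau_2(\{a\}) \le \beta\).
Assertion~\((i)\) follows at once.

\medskip
Assume now that \(\alpha, \beta \le 4\pi\).
Since \(0 \le \e^{u_n} - 1 \le f_n\) and \(0 \le \e^{v_n} - 1 \le h_n\), along a further subsequence we have
\[
\e^{u_n} - 1 \weakto \e^u - 1 + \eta_1,
\qquad
\e^{v_n} - 1 \weakto \e^v - 1 + \eta_2,
\]
for some \(\eta_1, \eta_2 \in \cM(\Omega)\).
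Proposition~\ref{propDefect} applies to the inequality
\[
-\Delta \frac{u_n}{2} + \frac{\e^{u_n} - 1}{2} \le \frac{\mu_n}{2}
\]
and gives \(0 \le \eta_1(\{a\}) \le (\alpha - 4\pi)^+ = 0\).
Likewise, \(\eta_2(\{a\}) = 0\).
From \(f_n - h_n = \e^{u_n} - \e^{v_n}\) we get \(\tau_1 - \tau_2 = \eta_1 - \eta_2\).
Hence \(\tau_1(\{a\}) = \tau_2(\{a\})\), and Assertion~\((ii)\) follows from \eqref{eqSum}.
\qed

\section{Concluding remarks}
\label{secRemarks}

\subsection{Existence of solutions}
V\'azquez's existence theorem has not been used, and for nonnegative data it follows from Theorem~\ref{thmScalar}.
Indeed, let \(\mu \ge 0\) and let \(\mu_n\) be mollifications of \(\mu\).
Problem \eqref{eqScalar} with datum \(\mu_n\) has a classical solution between the subsolution \(0\) and the supersolution \(G\mu_n\).
The theorem then provides a solution with datum \(\mu^\#\), and \(\mu^\# = \mu\) when no atom of \(\mu\) has mass greater than \(2\pi\).

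\subsection{Comparison of reduced limits}
The principle that removing some mass from the datum lowers the absorption by at most that mass is well known.
Marcus and Ponce~\cite[Theorem~7.1]{MP} proved a form of it for the reduced limits of two ordered sequences of data.
Klimsiak~\cite{K} uses the contraction estimate to pass to nearby data whose potential has an integrable nonlinear term.
These arguments, which are the closest to ours after \cite{PP}, compare the solutions of two nonlinear problems.
In \eqref{eqAbove} the second function is a potential, and \(f_n\) need not be a monotone function of \(w_n\), or a function of \(w_n\) at all.
This is why Proposition~\ref{propDefect} applies to the system without change.

\begin{thebibliography}{99}

\bibitem{BMP}
H.~Brezis, M.~Marcus and A.~C. Ponce,
\emph{Nonlinear elliptic equations with measures revisited},
Mathematical aspects of nonlinear dispersive equations, Ann. of Math. Stud., vol.~163, Princeton Univ. Press, Princeton, NJ, 2007, pp.~55--110.

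\bibitem{BM}
H.~Brezis and F.~Merle,
\emph{Uniform estimates and blow-up behavior for solutions of \(-\Delta u = V(x)\e^u\) in two dimensions},
Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{BS}
H.~Brezis and W.~A. Strauss,
\emph{Semi-linear second-order elliptic equations in \(L^1\)},
J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{DP}
L.~Dupaigne and A.~C. Ponce,
\emph{Singularities of positive supersolutions in elliptic PDEs},
Selecta Math. (N.S.) \textbf{10} (2004), 341--358.

\bibitem{Kato}
T.~Kato,
\emph{Schr\"odinger operators with singular potentials},
Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{K}
T.~Klimsiak,
\emph{Generalized solutions to semilinear elliptic equations with measure data},
arXiv:2310.07447 (2023).

\bibitem{LPY}
C.-S. Lin, A.~C. Ponce and Y.~Yang,
\emph{A system of elliptic equations arising in Chern-Simons field theory},
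J. Funct. Anal. \textbf{247} (2007), 289--350.

\bibitem{MP}
M.~Marcus and A.~C. Ponce,
\emph{Reduced limits for nonlinear equations with measures},
J. Funct. Anal. \textbf{258} (2010), 2316--2372.

\bibitem{MV}
M.~Marcus and L.~V\'eron,
\emph{Nonlinear second order elliptic equations involving measures},
De Gruyter, Berlin, 2014.

\bibitem{P}
A.~C. Ponce,
\emph{Elliptic PDEs, measures and capacities},
EMS Tracts in Mathematics, vol.~23, European Mathematical Society, Z\"urich, 2016.

\bibitem{PP}
A.~C. Ponce and A.~E. Presoto,
\emph{Limit solutions of the Chern-Simons equation},
Nonlinear Anal. \textbf{84} (2013), 91--102; arXiv:1209.1556.

\bibitem{Pr}
A.~E. Presoto,
\emph{The non-uniqueness of the limit solutions of the scalar Chern-Simons equations with signed measures},
Math. Bohem. \textbf{146} (2021), 235--249.

\bibitem{S}
G.~Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus},
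Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

\bibitem{V}
J.~L. V\'azquez,
\emph{On a semilinear equation in \(\R^2\) involving bounded measures},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{95} (1983), 181--202.

\end{thebibliography}

\end{document}
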